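\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W^p}
\newcommand{\Leb}{\mathcal L}
\newcommand{\hn}{\widehat\nabla}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Continuity of rearrangements]{Continuity of the circular, spherical and Steiner rearrangements in Sobolev spaces}
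\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Steiner, cap or Ehrhard rearrangement of any codimension is shown to be continuous in $W^{1,p}$ at a function if and only if almost every slice of that function is coarea regular. In particular, the circular rearrangement is continuous in every dimension. At each point of discontinuity, the exact size of the jump and all the limit values of convex energies are computed. The corresponding problem for sets of finite perimeter is also solved.
\end{abstract}

\maketitle

\section{Introduction}

The P\'olya--Szeg\H{o} inequality says that symmetrization lowers the norm of the gradient. Symmetrization is not linear, so this does not imply that it is continuous. In fact, Almgren and Lieb \cite{AL} discovered that the Schwarz rearrangement is discontinuous in $W^{1,p}$, precisely at the functions which they called \emph{coarea irregular}. These functions reappear in the recent work of Cagnetti, Domazakis, Perugini and Seuffert \cite{CDPS} on the circular rearrangement, where their spherical counterparts are singled out as the main obstacle to passing from circles to spheres. Here we determine their effect on the rearrangement, for all the classical symmetrizations at once. The results are as follows.

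\begin{enumerate}
\item We characterize the points of continuity in $W^{1,p}$, $1\le p<\infty$, of every Steiner, cap and Ehrhard rearrangement, see Theorem~\ref{thm criterion}.
\begin{enumerate}
\item[(1a)] The theorems of Coron \cite{Co}, Almgren and Lieb \cite{AL}, and Burchard \cite{Bu} are special cases. The proof does not use them.
\item[(1b)] The circular rearrangement is continuous in every dimension, also on functions that change sign. For the spherical rearrangement in $\R^n$, $n\ge3$, the points of discontinuity are exactly the functions with coarea irregular slices over a set of radii of positive measure.
\end{enumerate}
\item We compute the exact size of the discontinuity (Theorem~\ref{thm jump}) and all the limit values of a convex energy (Theorem~\ref{thm energy}). As far as we know, this is new even for the Schwarz rearrangement.
\item We characterize the sets of finite perimeter at which symmetrization is continuous under strict convergence, see Theorem~\ref{thm sets}.
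\end{enumerate}

The Introduction continues with the Schwarz case (Section~\ref{s schwarz}), the general setting (Section~\ref{s setting}) and earlier work (Section~\ref{s art}). The results are stated in Sections~\ref{s crit}--\ref{s sets}, and Section~\ref{s comments} contains some examples.

\subsection{The Schwarz rearrangement}\label{s schwarz}
Let $u\in W^{1,p}(\R^n)$ be nonnegative. Following \cite{AL}, $u$ is called coarea regular if the derivative of
\[
t\longmapsto \Leb^n(\{u>t\}\cap\{\nabla u=0\}),\qquad t>0,
\]
is a singular measure. Almgren and Lieb proved that, for $1\le p<\infty$, the symmetric decreasing rearrangement is continuous at $u$ if and only if $u$ is coarea regular. This always holds when $n=1$, which gives the earlier theorem of Coron \cite{Co}. When $n\ge2$ it holds for functions of class $C^{n-1,1}$, but it can fail in $C^{n-1,\alpha}$ for every $\alpha<1$. See \cite{Fr} for a survey.

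\subsection{Rearrangement along fibres}\label{s setting}
Let $k\ge1$. The \emph{fibre} $(M,\sigma)$ is one of $\R^k$, $\mathbb S^k$, $\mathbb H^k$ with its volume measure, or $\R^k$ with the standard Gaussian measure. In the first three cases $d(x)$ is the distance from a fixed pole, and in the last one $d(x)=x_1$. We set $s(x)=\sigma(\{d<d(x)\})$, and we call the sets $\{s<r\}$ \emph{caps}. For $0<r<\sigma(M)$, let $I(r)$ be the perimeter, with respect to $\sigma$, of the cap of measure $r$. The function $I$ is positive and continuous on $(0,\sigma(M))$. We put $I(0)=I(\sigma(M))=0$.

The \emph{base} is an open set $Y\subset\R^m$, $m\ge0$, with two smooth positive functions $\rho$ and $\omega$. We work on
\[
X=M\times Y,\quad\text{with metric } \rho(y)^2g_M+|dy|^2\quad\text{and measure } V=\sigma\otimes\omega\Leb^m .
\]
Throughout the paper $1\le p<\infty$, and $\|\cdot\|_p$ is the norm of $L^p(X,V)$. We set
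\[
\begin{aligned}
&\W=W^{1,p}(X), && T=\R\setminus\{0\} &&\text{if }\sigma(M)<\infty,\\
&\W=\{u\in W^{1,p}(X):u\ge0\}, && T=(0,\infty) &&\text{if }\sigma(M)=\infty .
\end{aligned}
\]
Convergence in $\W$ means convergence in the norm of $W^{1,p}(X)$. The distribution and the rearrangement of $u\in\W$ are
\[
\mu_u(y,t)=\sigma(\{u(\cdot,y)>t\}),\qquad u^s(x,y)=\inf\{t\in\R:\mu_u(y,t)\le s(x)\}.
\]
This covers the following cases.
\begin{itemize}
\item $M=\R^k$, $Y=\R^{n-k}$ and $\rho=\omega=1$ give the \emph{Steiner rearrangement} of codimension $k$. For $k=n$ it is the Schwarz rearrangement.
\item $M=\mathbb S^k$, $Y\subset\{(r,y')\in(0,\infty)\times\R^{n-k-1}\}$, $\rho=r$ and $\omega=r^k$ give the \emph{cap rearrangement} on an open subset of $\R^n$ invariant under the rotations of $\R^{k+1}$. (The axis has codimension at least two, so removing it does not change $W^{1,p}$.) It is the \emph{circular} rearrangement if $k=1$, and the \emph{spherical} one if $k=n-1$.
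\item Gaussian $\sigma$ and $\omega$, with $\rho=1$, give the \emph{Ehrhard rearrangement} \cite{Eh}.
\end{itemize}

\subsection{State of the art}\label{s art}
The P\'olya--Szeg\H{o} inequality for these rearrangements is classical, see \cite{Ba,BS,Eh,SW}. Its equality cases were studied in \cite{BZ} for the Schwarz rearrangement, in \cite{CF,Ca} for the Steiner rearrangement, and in \cite{CDPS} for the circular one. For sets, see \cite{CCF,BCF,CPS}.

Much less is known about continuity. Burchard \cite{Bu} proved that the Steiner rearrangement of codimension one is continuous in $W^{1,p}(\R^n)$. The examples of \cite{AL} show that this cannot extend to higher codimension. We know of no description of the points of continuity when $2\le k<n$, nor for the circular, spherical or Ehrhard rearrangements in $\R^n$. The additional difficulty lies in the derivatives transversal to the fibres. They do not vanish at the critical points of the slices, and the rearrangement averages them over level sets. In symmetry arguments, continuity is usually bypassed by means of polarizations \cite{VS}.

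\subsection{The points of continuity}\label{s crit}
We write $\nabla u=(\nabla_xu,\nabla_yu)$, where $\nabla_xu$ is tangent to the fibre, and we set
\[
R_u=\{\nabla_xu\ne0\},\qquad \hn u=(|\nabla_xu|,\nabla_yu)\in\R^{1+m}.
\]

\begin{definition}\label{def regular}
A function $u\in\W$ is \emph{coarea regular along the fibres} if, for a.e. $y\in Y$, the measure
\[
\kappa_y(B)=\sigma(\{x\in M:\ u(x,y)\in B,\ \nabla_xu(x,y)=0\}),\qquad B\subset T,
\]
is singular with respect to $\Leb^1$.
\end{definition}

\begin{theorem}\label{thm criterion}
Let $u\in\W$. The rearrangement, as a map from $\W$ to $\W$, is continuous at $u$ if and only if $u$ is coarea regular along the fibres.
\end{theorem}

The condition depends neither on $p$ nor on the way in which the slices fit together.

\begin{corollary}\label{cor criterion}
\begin{enumerate}
\item[(i)] If $k=1$, the rearrangement is continuous on $\W$. In particular, the circular rearrangement is continuous in every dimension.
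\item[(ii)] For every $k$, it is continuous at each $u\in\W$ such that $u(\cdot,y)\in W^{k,1}_{\rm loc}(M)$ for a.e. $y$.
\item[(iii)] If $k\ge2$, the points of continuity form a dense $G_\delta$ set. The points of discontinuity are dense too, and for every $\alpha<1$ some of them are of class $C^{k-1,\alpha}$.
\end{enumerate}
\end{corollary}

\subsection{The size of the discontinuity}\label{s jump}
Let $Z=Y\times T$, and let $\pi_u(x,y)=(y,u(x,y))$. For a scalar or vector function $f$ on $X$, we denote by $[f]_u$ the image of the measure $fV$ under $\pi_u$, restricted to $Z$:
\[
[f]_u(B)=\int_{\pi_u^{-1}(B)}f\,dV,\qquad B\subset Z .
\]
We set $\nu_u=[1]_u$. Functions on $Z$ are always extended by zero to $Y\times\R$. The \emph{conditional expectation} of $f$ is
\[
\E_uf=\frac{d[f]_u}{d\nu_u}\circ\pi_u .
\]
It is the average of $f$ over the level sets of the slices of $u$.

By Lemma~\ref{lem regular} below, $[\one_{R_u}]_u$ and $[\one_{R_u}\nabla_yu]_u$ are absolutely continuous with respect to $\Leb^{m+1}$. We call their densities $a_u$ and $A_u$, and we define
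\begin{equation}\label{def Xi}
\iota_u=\frac\omega\rho\,I(\mu_u),\qquad
\Xi_u=\begin{cases}\Big(\dfrac{\iota_u}{a_u},\dfrac{A_u}{a_u}\Big)\circ\pi_u&\text{on }R_u,\\[8pt] (0,\nabla_yu)&\text{on }X\setminus R_u.\end{cases}
\end{equation}
We shall see that $\hn u^s$ has the same distribution as $\E_u\Xi_u$. Informally, $\Xi_u$ is what the gradient of $u^s$ would be if the critical points of the slices were kept apart from the other points of the same level.

\begin{theorem}\label{thm jump}
Let $u\in\W$. Whenever $u_j\to u$ in $\W$, we have
\[
\limsup_{j\to\infty}\|\nabla u_j^s-\nabla u^s\|_p\le\|\Xi_u-\E_u\Xi_u\|_p ,
\]
and equality holds for a suitable sequence.
\end{theorem}

\begin{theorem}\label{thm energy}
Let $F:Y\times\R\times\R^{1+m}\to[0,\infty)$ be continuous and convex in the last variable, with $F(y,t,\xi)\le C(|t|^p+|\xi|^p)$. Set $\mathcal F(w)=\int_XF(y,w,\hn w)\,dV$, and let $u\in\W$. As $(u_j)$ ranges over the sequences converging to $u$ in $\W$, the set of limit points of $\mathcal F(u_j^s)$ is exactly the interval
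\[
\Big[\,\mathcal F(u^s),\ \int_XF(y,u,\Xi_u)\,dV\Big].
\]
If $F$ is nondecreasing in $\xi_1$ for $\xi_1\ge0$, the right endpoint is at most $\mathcal F(u)$.
\end{theorem}

Thus the P\'olya--Szeg\H{o} deficit controls the discontinuity.

\begin{corollary}\label{cor deficit}
If $p=2$, then for every $u\in\W$
\[
\|\nabla u^s\|_2^2+\|\Xi_u-\E_u\Xi_u\|_2^2\le\|\nabla u\|_2^2 .
\]
If $1<p<\infty$ and $\|\nabla u^s\|_p=\|\nabla u\|_p$, then $u$ is coarea regular along the fibres.
\end{corollary}

\subsection{Sets of finite perimeter}\label{s sets}
Let $m\ge1$, and let $E\subset X$ have finite measure and finite perimeter $P(E)$, both with respect to $V$. We denote by $\lambda_E$ its perimeter measure and by $n=(n_x,n_y)$ its inner normal. We set
\[
v_E(y)=\sigma(\{x:(x,y)\in E\}),\qquad E^s=\{s(x)<v_E(y)\},\qquad \iota_E=\frac\omega\rho I(v_E).
\]
Let $q:X\to Y$ be the projection, and let $\Gamma_E=\partial^*E\cap\{n_x=0\}$. The measure $q_\#(\one_{X\setminus\Gamma_E}n_y\lambda_E)$ is absolutely continuous, by \eqref{slicing} below, and we call its density $A_E$. Recall that $E_j\to E$ \emph{strictly} if $V(E_j\Delta E)\to0$ and $P(E_j)\to P(E)$.

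\begin{theorem}\label{thm sets}
Whenever $E_j\to E$ strictly, we have
\begin{equation}\label{envelope}
\limsup_{j\to\infty}P(E_j^s)\le\int_Y\sqrt{\iota_E^2+|A_E|^2}\,dy+\lambda_E(\Gamma_E),
\end{equation}
and equality holds for a suitable sequence. Moreover, $E_j^s\to E^s$ strictly for every such sequence if and only if both the following conditions hold:
\begin{enumerate}
\item[(a)] $q_\#(\one_{\Gamma_E}\lambda_E)$ is singular with respect to $\Leb^m$;
\item[(b)] $\lambda_E$-a.e. on $\Gamma_E$, the normal $n_y$ coincides with a function of $y$.
\end{enumerate}
\end{theorem}

\subsection{Comments on the results}\label{s comments}

\begin{example}
For the Schwarz rearrangement, let $a=a_u$, and let $b$ be the density of the absolutely continuous part of the measure $\kappa$ in Definition~\ref{def regular}. Then the $p$-th power of the jump in Theorem~\ref{thm jump} is
\[
\int_{\{a>0\}}\Big(\frac{I(\mu_u)}{a+b}\Big)^p\big(b+b^pa^{1-p}\big)\,dt .
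\]
\end{example}

\begin{example}
Regularity along the fibres does not follow from regularity in the sense of \cite{AL}. Let $2\le k<n$, let $f\ge0$ be a compactly supported, coarea irregular $C^1$ function on $\R^k$, and let $u(x,y)=f(x)(1-|y|)_+$. Then $\nabla u\ne0$ a.e. on $\{u>0\}$, so the Schwarz rearrangement of $\R^n$ is continuous at $u$. The Steiner rearrangement of codimension $k$ is not.
\end{example}

\begin{example}
Condition (b) can fail even for $k=1$. In the $(x,y)$-plane, let $E$ be the union of $(0,1)^2$ and $(2,3)\times(1,2)$. Then $P(E^s)=6$, while the right-hand side of \eqref{envelope} is $8$. For Sobolev functions the analogue of (b) follows from that of (a), by Lemma~\ref{lem singular}. This is why Theorem~\ref{thm criterion} contains a single condition.
\end{example}

\begin{remark}
The sequences that we construct in Theorems~\ref{thm jump} and~\ref{thm energy} have the same sign as $u$ and satisfy $|u_j|\le2|u|$. Hence Theorems~\ref{thm criterion}, \ref{thm jump} and~\ref{thm energy} also hold within the nonnegative functions of $W^{1,p}_0(\Omega)$, extended by zero. Corollary~\ref{cor criterion}(i) applies as well to the zero extensions of the functions in the class $W^{1,p}_{0,\tau}(\Omega)$ of \cite{CDPS}, taking $Y$ compactly contained in the circular projection of $\Omega$.
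\end{remark}

The proofs rest on one fact, Theorem~\ref{thm structure}: as $u_j\to u$, the gradient of $u_j^s$ behaves like the conditional expectation $\E_{u_j}$ of the \emph{fixed} field $\Xi_u$. The transversal derivatives are handled by Alberti's rank-one theorem. Section~\ref{sec prelim} collects the known results that we need, and Section~\ref{sec gradient} computes the gradient of $u^s$. The results on functions are proved in Section~\ref{sec proofs}, and Theorem~\ref{thm sets} in Section~\ref{sec sets}.

\section{Preliminaries and notation}\label{sec prelim}

\subsection{Basic notation}
We work with Borel representatives. A vector field on $X$ is \emph{vertical} if it is tangent to the fibres $M\times\{y\}$, and $\diver$ denotes its divergence on the fibre with respect to $\sigma$. Recall that $\nabla u=0$ a.e. on each set $\{u=t\}$.

For $\delta>0$, let $Z_\delta=Z\cap\{|t|>\delta\}$. By Chebyshev's inequality $\nu_u(Z_\delta)<\infty$, so $\nu_u$ is a Radon measure on $Z$. By H\"older's inequality,
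\begin{equation}\label{holder}
\big|[f]_u\big|(Z_\delta)\le(\|u\|_p/\delta)^{p-1}\|f\|_p .
\end{equation}
We say that $f$ is \emph{a function of $\pi_u$} on a set if $f=h\circ\pi_u$ a.e. there, for some Borel function $h$ on $Z$. The operator $\E_u$ is a linear contraction of $L^p$ and satisfies Jensen's inequality. Its fixed points are the functions of $\pi_u$. In particular,
\begin{equation}\label{best approx}
\|f-\E_uf\|_p\le2\|f-h\circ\pi_u\|_p .
\end{equation}

\subsection{Rearrangements}
Let $P_M$ be the perimeter in $(M,\sigma)$. The isoperimetric inequality states that $P_M(A)\ge I(\sigma(A))$ when $\sigma(A)<\infty$. Its version for neighbourhoods implies that rearrangement on $M$ does not increase Lipschitz constants. See \cite{Ba,Bo,Eh}.

For $(y,t)\in Z$ we have $\{u^s(\cdot,y)>t\}=\{s<\mu_u(y,t)\}$. Thus $\mu_{u^s}=\mu_u$ and $\nu_{u^s}=\nu_u$. On each fibre, rearrangement is a contraction in $L^p$ and in $L^\infty$.

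The coarea formula on the fibres and the isoperimetric inequality give
\begin{equation}\label{coarea}
[\,|\nabla_xu|\,]_u=\ell_u\Leb^{m+1},\qquad \ell_u(y,t):=\frac{\omega(y)}{\rho(y)}P_M(\{u(\cdot,y)>t\})\ge\iota_u(y,t).
\end{equation}
Note that $\ell_u=0$ where $\mu_u\in\{0,\sigma(M)\}$.

If $v=u^s$ belongs to $\W$, then $\nabla_xv=-|\nabla_xv|\,\nabla d/|\nabla d|$. So $\hn v$ is obtained from $\nabla v$ by a fixed linear map. For two such functions,
\begin{equation}\label{same distance}
|\nabla v-\nabla v'|=|\hn v-\hn v'| .
\end{equation}

\subsection{Two theorems on $BV$ functions}
Alberti's theorem \cite{Al} states that, if $f\in BV_{\rm loc}(Z;\R^2)$ and $D^sf$ is the singular part of $Df$, then the matrix $dD^sf/d|D^sf|$ has rank one $|D^sf|$-a.e.

Reshetnyak's theorem \cite[Theorem~2.39]{AFP} implies that, if $E_j\to E$ strictly, then $\int\varphi(z,n^{E_j})\,d\lambda_{E_j}\to\int\varphi(z,n^E)\,d\lambda_E$ for every bounded continuous function $\varphi$ on the unit tangent bundle of $X$.

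\section{The gradient of the rearrangement}\label{sec gradient}

In this section $u\in\W$. Versions of the first lemma, with $A=M$, appear in \cite{CF,Ca,CDPS}.

\begin{lemma}\label{lem distribution}
Let $A\subset M$ be a Borel set, and let $\mu^A(y,t)=\sigma(A\cap\{u(\cdot,y)>t\})$. Then $\mu^A\in BV_{\rm loc}(Z)$ and
\[
\omega\,D\mu^A=[\one_A(x)\,(\nabla_yu,-1)]_u .
\]
\end{lemma}

\begin{proof}
Let $\varphi\in C^1_c(Z)$, and set $\Phi(y,t)=\int_{-\infty}^t\varphi(y,\tau)\,d\tau$. By Fubini's theorem,
\[
\int_Z\mu^A\partial_t\varphi=\int_A\int_Y\varphi(y,u)\,dy\,d\sigma,\qquad
\int_Z\mu^A\nabla_y\varphi=\int_A\int_Y(\nabla_y\Phi)(y,u)\,dy\,d\sigma .
\]
For a.e. $x$, the function $y\mapsto\Phi(y,u(x,y))$ is a Sobolev function with compact support, so its gradient has integral zero. Hence the last integral equals $-\int_A\int_Y\varphi(y,u)\nabla_yu\,dy\,d\sigma$.
\end{proof}

The next lemma deals with the noncritical points of the slices. It is a variant of known results on the convergence in variation of image measures, see \cite{Da,ABP}.

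\begin{lemma}\label{lem regular}
Let $f\in L^p(X)$ vanish outside $R_u$. Then $[f]_u\ll\Leb^{m+1}$. If $u_j\to u$ in $\W$, then $[f]_{u_j}\to[f]_u$ in total variation on each $Z_\delta$.
\end{lemma}

\begin{proof}
Let $\Theta$ be a smooth vertical field with compact support, and let $w\in\W$. Take $\varphi$ and $\Phi$ as in the previous proof. An integration by parts on the fibres gives
\[
\int_X\varphi(y,w)\,\Theta\cdot\nabla w\,dV=-\int_X\Phi(y,w)\diver\Theta\,dV .
\]
So $[\Theta\cdot\nabla w]_w$ is absolutely continuous, with density $-\omega(y)\int_{\{w(\cdot,y)>t\}}\diver\Theta\,d\sigma$. It follows that
\[
\big|[\Theta\cdot\nabla u_j]_{u_j}-[\Theta\cdot\nabla u]_u\big|(Z)\le\int_X|u_j-u|\,|\diver\Theta|\,dV\to0 .
\]
Together with \eqref{holder}, this proves the lemma for $f=\Theta\cdot\nabla u$.

Such functions are dense in $L^p(R_u)$. Indeed, if $h\in L^{p'}(R_u)$ annihilates all of them, then $h\nabla_xu=0$, and so $h=0$. The general case now follows from \eqref{holder}.
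\end{proof}

By exhaustion, $[\one_{R_u}]_u\ll\Leb^{m+1}$ too. We turn to the singular part of $\nu_u$.

\begin{lemma}\label{lem singular}
Let $N\subset Z$ be a Borel set with $\Leb^{m+1}(N)=0$. Then $\nabla_xu=0$ and $\nabla_yu=\E_u\nabla_yu$ a.e. on $\pi_u^{-1}(N)$.
\end{lemma}

\begin{proof}
The first assertion holds because $[\one_{R_u}]_u(N)=0$. For the second one we may assume $m\ge1$. Given a Borel set $A\subset M$, write
\[
[\nabla_yu]_u=\zeta\,\nu_u,\qquad[\one_A\nabla_yu]_u=\zeta_A\nu_u,\qquad[\one_A]_u=\theta_A\nu_u .
\]
By Lemma~\ref{lem distribution},
\[
\omega\,D\begin{pmatrix}\mu^M\\ \mu^A\end{pmatrix}=\begin{pmatrix}\zeta&-1\\ \zeta_A&-\theta_A\end{pmatrix}\nu_u .
\]
The matrix never vanishes, and the restriction of this measure to $N$ is singular. By Alberti's theorem, the matrix has rank one $\nu_u$-a.e. on $N$. This means that $\zeta_A=\theta_A\zeta$ there. In other words, $[\one_A(\nabla_yu-\zeta\circ\pi_u)]_u$ vanishes on the Borel subsets of $N$.

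Apply this to the sets $N\cap Z_\delta\cap(Q\times T)$, with $Q\subset Y$ Borel. We find that the integrable function
\[
(\one_{N\cap Z_\delta}\circ\pi_u)\,(\nabla_yu-\E_u\nabla_yu)
\]
has integral zero on every rectangle $A\times Q$. Hence it vanishes a.e., and we let $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem Xi}
The field $\Xi_u$ belongs to $L^p$ and vanishes a.e. on $\{u=0\}$. Moreover,
\begin{equation}\label{G}
[\Xi_u]_u=\big(\iota_u\Leb^{m+1},[\nabla_yu]_u\big),\qquad|\E_u\Xi_u|\le\E_u|\nabla u| .
\end{equation}
If $F(y,t,\xi)\ge0$ is Borel, convex in $\xi$, and nondecreasing in $\xi_1$ for $\xi_1\ge0$, then
\begin{equation}\label{jensen Xi}
\int_XF(y,u,\Xi_u)\,dV\le\int_XF(y,u,\hn u)\,dV .
\end{equation}
\end{lemma}

\begin{proof}
Outside $R_u$ we have $\Xi_u=\hn u$. By \eqref{coarea}, the field $(\ell_u/a_u,A_u/a_u)\circ\pi_u$ is the conditional expectation of $\hn u$ given $\pi_u$, for the measure $\one_{R_u}V$. Since $0\le\iota_u\le\ell_u$, Jensen's inequality gives \eqref{jensen Xi}, and in particular $\Xi_u\in L^p$.

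Both $\iota_u$ and $A_u$ vanish a.e. on $\{a_u=0\}$, which gives the identity in \eqref{G}. The inequality follows, because the first component of $\E_u\Xi_u$ lies between $0$ and $\E_u|\nabla_xu|$, and the other components are $\E_u\nabla_yu$.
\end{proof}

We define $g_u=d[\Xi_u]_u/d\nu_u$, so that $\E_u\Xi_u=g_u\circ\pi_u$. The transversal part of the next formula expresses $\nabla_yu^s$ as a relative rearrangement of $\nabla_yu$, in the sense of Mossino and Temam \cite{MT}.

\begin{proposition}\label{prop gradient}
We have $u^s\in\W$ and
\begin{equation}\label{gradient}
\hn u^s=g_u\circ\pi_{u^s}\quad\text{a.e. in }X .
\end{equation}
If $u_j\to u$ in $\W$, then $\nabla u_j^s\rightharpoonup\nabla u^s$ weakly in $L^1_{\rm loc}$.
\end{proposition}

\begin{proof}
\step1 We prove \eqref{gradient}, assuming that $v=u^s$ belongs to $\W$. Since $\mu_v=\mu_u$, Lemma~\ref{lem distribution} gives $[\nabla_yv]_v=[\nabla_yu]_u$. The superlevel sets of the slices of $v$ are caps, so $\ell_v=\iota_u$. By \eqref{coarea} and \eqref{G} we obtain $[\hn v]_v=[\Xi_u]_u$, that is, $\E_v\hn v=g_u\circ\pi_v$. It remains to show that $\hn v$ is a function of $\pi_v$.

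Let $N$ be the set of points $(y,t)\in Z$ such that $\sigma(\{v(\cdot,y)=t\})>0$. It contains at most countably many $t$ for each $y$, so it is negligible. By Lemma~\ref{lem singular}, $\hn v$ is a function of $\pi_v$ on $\pi_v^{-1}(N)$.

If $\pi_v(x,y)=(y,t)\in Z\setminus N$, then $\mu_u(y,t)\le s(x)\le\mu_u(y,t-)=\mu_u(y,t)$. Thus $s(x)$ is a function of $\pi_v$ on $\pi_v^{-1}(Z\setminus N)$. As $v$ depends only on $(s(x),y)$, so does $\hn v$. Finally, $\hn v=0$ a.e. on $\{v=0\}$, and the claim follows.

From \eqref{gradient}, \eqref{G} and Jensen's inequality, we deduce that
\begin{equation}\label{PS}
\int_X\Psi(|\nabla u^s|)\,dV\le\int_X\Psi(|\nabla u|)\,dV
\end{equation}
for every convex nondecreasing function $\Psi$ with $\Psi(0)=0$, provided $u^s\in\W$.

\step2 We conclude. Suppose that $u_j\to u$ in $\W$ and that $u_j^s\in\W$ for every $j$. Apply \eqref{PS} with $\Psi(r)=r^p$ and with $\Psi(r)=(r-L)_+$, $L>0$. We see that $\nabla u_j^s$ is bounded in $L^p$ and locally equi-integrable. Since $u_j^s\to u^s$ in $L^p$, it follows that $u^s\in\W$ and that $\nabla u_j^s\rightharpoonup\nabla u^s$ in $L^1_{\rm loc}$.

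Now replace $Y$ by a ball $Y'\subset\subset Y$. On $M\times Y'$, the function $u$ is a limit in $\W$ of Lipschitz functions $u_j$ with bounded support. Each $u_j^s$ is bounded and vanishes outside a set of finite measure. It is Lipschitz in $x$ by isoperimetry, and in $y$ by the contraction property in $L^\infty$. Hence $u_j^s$, and then $u^s$, belong to $W^{1,p}(M\times Y')$.

So \eqref{gradient} holds locally, and therefore on $X$. It implies $\|\nabla u^s\|_p\le\|\nabla u\|_p$, whence $u^s\in\W$. The last assertion of the proposition now follows from the beginning of this step.
\end{proof}

\section{Proof of the results on functions}\label{sec proofs}

The theorems of Sections~\ref{s crit} and~\ref{s jump} follow from two statements. The first describes every convergent sequence, and the second provides the extremal ones.

\begin{theorem}\label{thm structure}
If $u_j\to u$ in $\W$, then $\|\E_{u_j}\Xi_{u_j}-\E_{u_j}\Xi_u\|_p\to0$.
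\end{theorem}

\begin{proposition}\label{prop construction}
Let $u\in\W$, and let $O\subset T$ be open. There is a sequence $u_j\to u$ in $\W$, with the same sign as $u$ and with $|u_j|\le2|u|$, such that
\[
\E_{u_j}\Xi_u\longrightarrow\one_{\{u\in O\}}\Xi_u+\one_{\{u\notin O\}}\E_u\Xi_u\quad\text{in }L^p .
\]
\end{proposition}

We draw the consequences first. In this section we write $\Xi=\Xi_u$, and the index $j$ stands for $u_j$ in $\E_j$, $\pi_j$, $[\,\cdot\,]_j$, and so on.

\subsection{Consequences of Theorem~\ref{thm structure} and Proposition~\ref{prop construction}}

\begin{proof}[Proof of Theorem~\ref{thm jump}]
Let $u_j\to u$ in $\W$, and let $\eps>0$. Choose a Lipschitz function $h$ with compact support in $Z$ such that $\|g_u-h\|_{L^p(\nu_u)}<\eps$. Then $h\circ\pi_j\to h\circ\pi_u$ and $h\circ\pi_{u_j^s}\to h\circ\pi_{u^s}$ in $L^p$. Therefore
\begin{equation}\label{h close}
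\|\hn u^s-h\circ\pi_{u_j^s}\|_p\le\eps+o(1),\qquad\|\E_u\Xi-h\circ\pi_j\|_p\le\eps+o(1).
\end{equation}
On the other hand, by \eqref{gradient},
\[
\|\hn u_j^s-h\circ\pi_{u_j^s}\|_p=\|g_j-h\|_{L^p(\nu_j)}=\|\E_j\Xi_j-h\circ\pi_j\|_p .
\]
As $\eps$ is arbitrary, \eqref{same distance} and Theorem~\ref{thm structure} give
\begin{equation}\label{asymptotic}
\|\nabla u_j^s-\nabla u^s\|_p=\|\E_j\Xi-\E_u\Xi\|_p+o(1).
\end{equation}
By \eqref{best approx} and \eqref{h close}, we also have $\E_j\E_u\Xi\to\E_u\Xi$ in $L^p$. So the right-hand side of \eqref{asymptotic} equals $\|\E_j(\Xi-\E_u\Xi)\|_p+o(1)$, and the upper bound follows. By \eqref{asymptotic}, the bound is attained along the sequence given by Proposition~\ref{prop construction} with $O=T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm criterion}]
The rearrangement is continuous in $L^p$. By Theorem~\ref{thm jump}, it is therefore continuous at $u$ in $\W$ if and only if $\Xi$ is a function of $\pi_u$. Let $\gamma=[\one_{X\setminus R_u}]_u$, so that $\gamma=\omega\Leb^m\otimes\kappa_y$.

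\step1 We show that $u$ is coarea regular along the fibres if and only if $\gamma$ is singular. If $\gamma$ is concentrated on a negligible set, then so is $\kappa_y$ for a.e. $y$, by Fubini's theorem. Conversely, let $b$ be the density of the absolutely continuous part of $\gamma$. Testing on rational intervals, we get $b(y,\cdot)\Leb^1\le\omega(y)\kappa_y$ for a.e. $y$. So $b=0$ if almost every $\kappa_y$ is singular.

\step2 We show that, if $\gamma$ is singular, then $\Xi$ is a function of $\pi_u$. Let $\gamma$ be concentrated on a negligible Borel set $N$. Almost every point of $\pi_u^{-1}(Z\setminus N)$ lies in $R_u$, where $\Xi$ is a function of $\pi_u$ by \eqref{def Xi}. On $\pi_u^{-1}(N)$, Lemma~\ref{lem singular} gives $\Xi=(0,\E_u\nabla_yu)$. On $\{u=0\}$ we have $\Xi=0$.

\step3 We prove the converse. Suppose that $\Xi=g_u\circ\pi_u$, and let $N\subset Z$ be the set where the first component of $g_u$ vanishes. By \eqref{def Xi}, $\gamma$ is concentrated on $N$. By \eqref{G}, $\int_N\iota_u=0$. Hence $N\setminus B$ is negligible, where $B=Z\cap\{\mu_u\in\{0,\sigma(M)\}\}$.

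The restriction of $\nu_u$ to $B$ is concentrated on the graphs of $y\mapsto\operatorname{ess\,sup}u(\cdot,y)$ and $y\mapsto\operatorname{ess\,inf}u(\cdot,y)$, which are negligible. Since $\gamma\le\nu_u$, the measure $\gamma$ is singular.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor criterion}]
A function in $W^{k,1}_{\rm loc}$ coincides, together with its gradient, with a $C^k$ function outside a set of arbitrarily small measure \cite[Section~3.10]{Zi}. By Sard's theorem, the critical values of a $C^k$ function of $k$ variables form a negligible set. So the measures $\kappa_y$ in (ii) are singular. This proves (ii), and (i) is a special case.

Smooth functions are dense in $\W$, and the points of continuity of a map between metric spaces form a $G_\delta$ set. This gives the first assertion of (iii).

For the rest we use the example of \cite[Section~5.1]{AL}. For $k\ge2$ and $\alpha<1$, it provides a coarea irregular function $f\ge0$ in $C^{k-1,\alpha}_c(\R^k)$. Irregularity is preserved by smooth changes of coordinates and of density, so we can place $f$ in an arbitrarily small chart of $M$.

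Let $w\in\W$ be smooth, and let $\chi_r$ be a standard cutoff function equal to $1$ on $B_r(z)$ and supported in $B_{2r}(z)$. The functions $w_r=w+(w(z)-w)\chi_r$ are constant on $B_r(z)$, and they converge to $w$ in $\W$ as $r\to0$. Choose a smooth $\beta\ge0$, not identically zero, so that $f(x)\beta(y)$ is supported in $B_r(z)$. Then, for every $\eps>0$, the slices of $w_r+\eps f\beta$ over $\{\beta>0\}$ are irregular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm energy}]
Let $u_j\to u$ in $\W$. By Proposition~\ref{prop gradient} and the lower semicontinuity theorem \cite[Theorem~5.8]{AFP}, we have $\liminf_j\mathcal F(u_j^s)\ge\mathcal F(u^s)$.

Set $D_j=\E_j\Xi_j-\E_j\Xi$. This is a function of $\pi_j$, and it tends to $0$ in $L^p$ by Theorem~\ref{thm structure}. By \eqref{gradient} and Jensen's inequality,
\begin{equation}\label{energy}
\mathcal F(u_j^s)=\int_XF(y,u_j,\E_j\Xi+D_j)\,dV\le\int_XF(y,u_j,\Xi+D_j)\,dV .
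\end{equation}
By the growth assumption, the last integral converges to $\int_XF(y,u,\Xi)\,dV$. So all the limit points lie in the stated interval.

Given $\tau\in[-\infty,\infty]$, apply Proposition~\ref{prop construction} with $O=T\cap(-\infty,\tau)$. Along the resulting sequence, by the equality in \eqref{energy}, $\mathcal F(u_j^s)$ converges to
\[
\int_{\{u<\tau\}}F(y,u,\Xi)\,dV+\int_{\{u\ge\tau\}}F(y,u,\E_u\Xi)\,dV .
\]
This is a continuous function of $\tau$, because $\Xi=\E_u\Xi=0$ a.e. on $\{u=\tau\}$. Its values at $\pm\infty$ are the two endpoints, so the whole interval is attained. The last assertion is \eqref{jensen Xi}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor deficit}]
By \eqref{gradient} and \eqref{jensen Xi},
\[
\|\nabla u^s\|_p=\|\E_u\Xi\|_p\le\|\Xi\|_p\le\|\nabla u\|_p .
\]
For $p=2$ the operator $\E_u$ is an orthogonal projection, and the stated inequality follows. For $p>1$, equality forces $\Xi=\E_u\Xi$ by strict convexity. We conclude by Theorems~\ref{thm jump} and~\ref{thm criterion}.
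\end{proof}

\subsection{Convergent sequences}

\begin{proof}[Proof of Theorem~\ref{thm structure}]
Let $D_j=\E_j\Xi_j-\E_j\Xi$.

\step1 We show that $\iota_j\to\iota_u$ in $L^1(Z_\delta)$ for every $\delta>0$. Lemma~\ref{lem regular} with $f=|\nabla_xu|$, together with \eqref{holder} and \eqref{coarea}, gives $\ell_j\to\ell_u$ in $L^1(Z_\delta)$. Moreover,
\[
\int_{Z_\delta}|\mu_j-\mu_u|\,\omega\,dy\,dt\le\int_{\{|u|>\delta\}\cup\{|u_j|>\delta\}}|u_j-u|\,dV\to0 .
\]
It is enough to argue along subsequences, so we may assume that $\ell_j\to\ell_u$ and $\mu_j\to\mu_u$ a.e.

Where $0<\mu_u<\sigma(M)$, we have $\iota_j\to\iota_u$ by the continuity of $I$. Elsewhere, $\iota_j\le\ell_j\to\ell_u=0=\iota_u$. Since $0\le\iota_j\le\ell_j$, the claim follows from the generalized dominated convergence theorem.

\step2 We show that, for every $\delta>0$,
\begin{equation}\label{L1}
\int_{\{|u_j|>\delta\}}|D_j|\,dV\to0 .
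\end{equation}
This integral is the total variation of $[\Xi_j]_j-[\Xi]_j$ on $Z_\delta$. The field $\Xi'=\Xi-(0,\nabla_yu)$ vanishes outside $R_u$, and $[\Xi']_u=(\iota_u\Leb^{m+1},0)$. By \eqref{G},
\[
[\Xi_j]_j-[\Xi]_j=\big((\iota_j-\iota_u)\Leb^{m+1},0\big)+\big([\Xi']_u-[\Xi']_j\big)+\big(0,[\nabla_yu_j-\nabla_yu]_j\big).
\]
The three terms tend to zero in total variation on $Z_\delta$, by Step~1, Lemma~\ref{lem regular} and \eqref{holder}, respectively.

\step3 We conclude. Let $f=|\nabla u|+|\Xi|$. By \eqref{G},
\[
|D_j|\le\E_jf+\E_j|\nabla u_j-\nabla u| .
\]
Fix $\eps>0$. Since $f=0$ a.e. on $\{u=0\}$, there are $L,\delta>0$ such that $f'=\min\{f,L\}\one_{\{|u|>2\delta\}}$ satisfies $\|f-f'\|_p<\eps$. We have
\[
\E_jf'\le L\one_{\{|u_j|>\delta\}}+L\,\E_j\one_{\{|u_j-u|>\delta\}},
\]
and the last term tends to zero in $L^p$. Thus $|D_j|\le L\one_{\{|u_j|>\delta\}}+r_j$, where $r_j\ge0$ and $\limsup_j\|r_j\|_p\le\eps$. Consequently,
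\[
\|D_j\|_p\le\big\|\min\{|D_j|,L\}\one_{\{|u_j|>\delta\}}\big\|_p+\|r_j\|_p\le\Big(L^{p-1}\int_{\{|u_j|>\delta\}}|D_j|\,dV\Big)^{1/p}+\|r_j\|_p .
\]
By \eqref{L1}, $\limsup_j\|D_j\|_p\le\eps$.
\end{proof}

\subsection{Extremal sequences}
Almgren and Lieb produce discontinuities by adding to $u$ a small and rapidly oscillating function of $u$, localized near the critical set. We adapt this idea in two ways. The profile is a staircase, and its phase is tilted according to $\nabla_yu$.

For $\theta\in(0,1)$, fix a smooth $1$-periodic function $\psi=\psi_\theta$ such that
\[
|\psi|\le1,\qquad|\psi'|\le2/\theta,\qquad\psi(r)=-r\ \text{ for }|r|\le(1-\theta)/2 .
\]
We call $r\in\R$ \emph{good} if $\dist(r,\Z)\le(1-\theta)/2$. In this case $r+\psi(r)\in\Z$. For every $r$, the set of $c\in[0,1]$ such that $r-c$ is not good has measure $\theta$.

\begin{proof}[Proof of Proposition~\ref{prop construction}]
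Let $X_O=\{u\in O\}$, and fix $\eps>0$. On $R_u$ the field $\Xi$ is a function of $\pi_u$. So there is $h\in C_c(Y\times O;\R^{1+m})$ such that
\begin{equation}\label{choice h}
\|\Xi-h\circ\pi_u\|_{L^p(X_O\cap R_u)}<\eps .
\end{equation}
By Lusin's theorem there is a compact set $K\subset X_O\setminus R_u$, on which $u$ and $\nabla_yu$ are continuous, such that
\begin{equation}\label{choice K}
\|\Xi-h\circ\pi_u\|_{L^p(X_O\setminus(R_u\cup K))}<\eps .
\end{equation}
Take $\chi\in C^1_c(O)$ with $0\le\chi\le1$ and $\chi=1$ on $u(K)$. Let $L$ be a bound for $|h|$, and for $|\nabla_yu|+1$ on $K$. These objects will not depend on $\theta$.

\step1 For each $\theta\in(0,1)$, we construct a function $w=w_\theta$ close to $u$. Choose disjoint compact sets $K_1,\dots,K_l\subset K$ of positive measure, and distinct vectors $\zeta_1,\dots,\zeta_l\in\R^m$, such that
\[
V\Big(K\setminus\bigcup_iK_i\Big)<\theta,\qquad|\nabla u-(0,\zeta_i)|\le\theta^2\ \text{ on }K_i .
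\]
This is possible because $\nabla_xu=0$ on $K$. Then choose $\eta_i\in C^1_c(X)$, with $0\le\eta_i\le1$ and $\eta_i=1$ on $K_i$, whose supports $U_i$ are disjoint and satisfy
\[
\sum_i\int_{U_i\setminus K_i}\big(1+|\nabla u-(0,\zeta_i)|^p\big)\,dV\le\theta^{2p}.
\]
For $\delta>0$ and $c_i\in[0,1]$, we define
\[
w=u+\delta\,\chi(u)\sum_i\eta_i\,\psi(r_i),\qquad r_i=\frac{u-\zeta_i\cdot y}{\delta}-c_i .
\]
Then $|w-u|\le\delta$ and
\[
\nabla(w-u)=\chi(u)\sum_i\eta_i\psi'(r_i)\big(\nabla u-(0,\zeta_i)\big)+\delta\sum_i\psi(r_i)\nabla\big(\chi(u)\eta_i\big).
\]
The first sum has $L^p$ norm at most $2\theta(V(K)+1)^{1/p}$. Hence we can fix $\delta$, independently of the $c_i$, so small that
\[
\|w-u\|_{W^{1,p}}\le3\theta(V(K)+1)^{1/p},\qquad\delta<\dist(\supp\chi,\R\setminus O).
\]
In particular, $w$ has the same sign as $u$, and $|w|\le2|u|$. Moreover, $\{w\in O\}=X_O$ and $w=u$ outside $X_O$. It follows that
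\begin{equation}\label{outside}
\E_w\Xi=\E_u\Xi\quad\text{a.e. outside }X_O .
\end{equation}

\step2 We choose the $c_i$. Let $K_i'$ be the part of $K_i$ where $r_i$ is good, and set
\[
N_i=\{(y,t)\in Z:\ t-\zeta_i\cdot y\in\delta(c_i+\Z)\}.
\]
By construction, $\pi_w(K_i')\subset N_i$. The mean of $V(K_i\setminus K_i')$ over $c_i\in[0,1]$ is $\theta V(K_i)$. Also, $\nu_u(N_i)=0$ for all but countably many $c_i$. So we can choose $c_i$ such that
\[
V(K_i\setminus K_i')\le\theta V(K_i),\qquad\nu_u(N_i)=0 .
\]
If $i\ne i'$, then $\zeta_i\ne\zeta_{i'}$, so the projection of $N_i\cap N_{i'}$ on $Y$ lies in countably many hyperplanes. Thus $\nu_w(N_i\cap N_{i'})=0$.

\step3 We show that $\Xi$ is almost a function of $\pi_w$ on $X_O$. Define $H$ on $Z$ by $H=h$ outside $\bigcup_iN_i$, by $H=(0,\zeta_i)$ at the points that belong to $N_i$ only, and by $H=0$ elsewhere. Then $|H|\le L$. We split $X_O$ into three parts.
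\begin{itemize}
\item On $K_i'$ we have $H\circ\pi_w=(0,\zeta_i)$ a.e., and so $|\Xi-H\circ\pi_w|\le\theta^2$.
\item On $X_O\setminus(K\cup\bigcup_iU_i)$ we have $w=u$. Since $\nu_u(N_i)=0$, we get $H\circ\pi_w=h\circ\pi_u$ a.e. there, and \eqref{choice h} and \eqref{choice K} apply.
\item The remaining part $B$ has measure at most $\theta(2+V(K))$. Hence
\[
\|\Xi-H\circ\pi_w\|_{L^p(B)}\le\|\Xi\|_{L^p(B)}+LV(B)^{1/p}\to0\quad\text{as }\theta\to0 .
\]
\end{itemize}
Therefore $\limsup_{\theta\to0}\|\Xi-H\circ\pi_w\|_{L^p(X_O)}\le2\eps$. Since $X_O=\{w\in O\}$, inequality \eqref{best approx} can be restricted to $X_O$, and
\[
\limsup_{\theta\to0}\|\Xi-\E_w\Xi\|_{L^p(X_O)}\le4\eps .
\]
In view of \eqref{outside}, it now suffices to take $\eps=1/j$ and $u_j=w_{\theta_j}$, with $\theta_j$ small enough.
\end{proof}

\section{Sets of finite perimeter}\label{sec sets}

We write $\lambda=\lambda_E$ and $\Gamma=\Gamma_E$. For $y\in Y$, let $E_y\subset M$ be the slice of $E$, and set $\ell_E=(\omega/\rho)P_M(E_y)\ge\iota_E$. Then $v_E\in BV_{\rm loc}(Y)$ and
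\begin{equation}\label{slicing}
J_E:=q_\#(n_y\lambda)=\omega\,Dv_E,\qquad q_\#(|n_x|\lambda)=\ell_E\Leb^m .
\end{equation}
The first identity follows by testing $D\one_E$ with fields that depend only on $y$, cut off in $x$ if $M$ is not compact. The second is the coarea formula on $\partial^*E$, combined with Vol'pert's theorem on slices; see \cite{CCF,BCF}. It is a local statement, and so it holds on $X$.

The following formula is known in the classical cases \cite{CCF,BCF,CPS}.

\begin{lemma}\label{lem perimeter}
$P(E^s)=|(\iota_E\Leb^m,J_E)|(Y)$.
\end{lemma}

\begin{proof}
Away from the points of $M$ where $d$ is not smooth, $s$ is a submersion onto $(0,\sigma(M))$. It maps $\sigma$ to $\Leb^1$, and its gradient in $M$ has length $I(s)$. The set $E^s$ is the preimage, under $(x,y)\mapsto(s(x),y)$, of the subgraph $S=\{(s,y):s<v_E(y)\}$. Its perimeter in this region is therefore the total variation of
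\[
\omega\,\big(\rho^{-1}I(s)D_s\one_S,\ D_y\one_S\big)\quad\text{on }(0,\sigma(M))\times Y .
\]
By the structure of subgraphs of $BV$ functions \cite[Section~4.1.5]{GMS}, this equals
\[
\int_Y\sqrt{\iota_E^2+\omega^2|\nabla v_E|^2}\,dy+\int_Y\omega\,d|D^sv_E| .
\]
Here we used that the absolutely continuous and Cantor parts of $Dv_E$ vanish on the level sets $\{v_E=0\}$ and $\{v_E=\sigma(M)\}$ \cite[Proposition~3.92]{AFP}.

At most two points $o\in M$ have been left out, and the sets $\{o\}\times Y$ carry no perimeter. If $k\ge2$, they have codimension at least two. If $k=1$, the two traces of $\one_{E^s}$ agree by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm sets}]
\step1 We prove \eqref{envelope}. Let $E_j\to E$ strictly, and denote by $n^j$, $\lambda_j$, $\ell_j$, $\iota_j$, $J_j$ the objects associated with $E_j$. Passing to a subsequence, we may assume that almost all the slices converge in $L^1(M)$. Then $\liminf_j\ell_j\ge\ell_E$ a.e. By Reshetnyak's theorem and \eqref{slicing}, $\int\ell_j\to\int\ell_E$. Hence $\ell_j\to\ell_E$ in $L^1(Y)$. As in Step~1 of the proof of Theorem~\ref{thm structure}, it follows that $\iota_j\to\iota_E$ in $L^1(Y)$.

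Fix $\eps>0$. By the duality argument of Lemma~\ref{lem regular}, there are smooth vertical fields $\Theta_1,\dots,\Theta_m$ with compact support such that
\[
\int_{X\setminus\Gamma}|n_y-\Theta n|\,d\lambda<\eps,\qquad\text{where }\Theta n=(\Theta_i\cdot n)_{i=1}^m .
\]
The measure $q_\#((\Theta_i\cdot n^j)\lambda_j)$ has density $-\omega\int_{(E_j)_y}\diver\Theta_i\,d\sigma$, so it converges in total variation to $q_\#((\Theta_i\cdot n)\lambda)$. By Lemma~\ref{lem perimeter},
\[
P(E_j^s)\le\big|\big(\iota_j\Leb^m,q_\#(\Theta n^j\,\lambda_j)\big)\big|(Y)+\int_X|n^j_y-\Theta n^j|\,d\lambda_j .
\]
Since $\Theta n=0$ on $\Gamma$, the limit of the first term is at most $\int_Y(\iota_E^2+|A_E|^2)^{1/2}dy+\eps$. By Reshetnyak's theorem, the limit of the second is at most $\lambda(\Gamma)+\eps$.

\step2 We construct a sequence attaining equality. Let $\theta>0$ be small. By the rectifiability of $\partial^*E$, there are disjoint compact sets $K_1,\dots,K_l\subset\Gamma$ of positive measure, with $\lambda(\Gamma\setminus\bigcup_iK_i)<\theta$, unit vectors $e_i\in\R^m$, and $C^1$ functions $f_i$ defined on disjoint neighbourhoods $U_i$ of $K_i$, such that
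\[
f_i=0\ \text{ and }\ |n-(0,e_i)|<\theta^2\ \text{ on }K_i,\qquad|\nabla f_i-(0,e_i)|<\theta^2\ \text{ on }U_i .
\]
Take $\eta_i\in C^1_c(U_i)$ with $0\le\eta_i\le1$ and $\eta_i=1$ on $K_i$. With $\psi=\psi_\theta$ as before, define
\[
\Lambda(x,y)=\Big(x,\ y+\delta\sum_i\eta_i\,\psi(r_i)\,e_i\Big),\qquad r_i=\frac{y\cdot e_i-f_i}{\delta}-c_i .
\]
For $\delta$ small, $\Lambda$ is a $C^1$ diffeomorphism of $X$, equal to the identity outside a compact set, and its differential is $O(\theta)$-close to the identity. Let $E'=\Lambda(E)$, with normal $n'$ and perimeter measure $\lambda'$. Then
\begin{equation}\label{distortion}
\lambda'=\Lambda_\#\big((1+O(\theta))\lambda\big),\qquad n'\circ\Lambda=n+O(\theta).
\end{equation}
We also take $\delta<\theta$ so small that $V(E'\Delta E)<\theta$. Thus $E'\to E$ strictly as $\theta\to0$.

Let $K_i'$ be the part of $K_i$ where $r_i$ is good. Then $\Lambda(K_i')\subset M\times N_i$, where $N_i=\{y\in Y:y\cdot e_i\in\delta(c_i+\Z)\}$. By averaging, we can choose the $c_i$ so that $\lambda(K_i\setminus K_i')\le\theta\lambda(K_i)$, and so that no hyperplane is shared by two of the sets $N_i$. The overlaps of the sets $M\times N_i$ then have codimension at least two, and they are $\lambda'$-negligible.

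Set $N=\bigcup_iN_i$ and $W=\Lambda^{-1}(M\times N)$. Since $\Leb^m(N)=0$, \eqref{slicing} gives $n_x'=0$ $\lambda'$-a.e. on $M\times N$. By \eqref{distortion}, $|n_x|\le C\theta$ $\lambda$-a.e. on $W$. Hence $\lambda(W\setminus\Gamma)\le\lambda(\{0<|n_x|\le C\theta\})\to0$. Since $\bigcup_iK_i'\subset W\cap\Gamma$, we obtain
\[
\lambda(W\Delta\Gamma)\to0,\qquad\lambda\Big(W\setminus\bigcup_iK_i'\Big)\to0\qquad\text{as }\theta\to0 .
\]
The second limit and \eqref{distortion} give
\[
|J_{E'}|(N)\ge\sum_i\int_{M\times N_i}e_i\cdot n_y'\,d\lambda'\longrightarrow\lambda(\Gamma).
\]
The first limit and \eqref{distortion} show that $\one_{Y\setminus N}J_{E'}\to A_E\Leb^m$ weakly as measures. By Step~1, $\iota_{E'}\to\iota_E$ in $L^1$. Lemma~\ref{lem perimeter} and the lower semicontinuity of the total variation now yield
\[
\liminf_{\theta\to0}P((E')^s)\ge\int_Y\sqrt{\iota_E^2+|A_E|^2}\,dy+\lambda(\Gamma).
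\]

\step3 We characterize continuity. If $E_j\to E$ strictly, then $V(E_j^s\Delta E^s)\to0$, and so $\liminf_jP(E_j^s)\ge P(E^s)$. By Steps~1 and~2, continuity at $E$ is therefore equivalent to equality throughout in
\[
\begin{aligned}
P(E^s)=\big|(\iota_E\Leb^m,A_E\Leb^m+J^\Gamma)\big|(Y)&\le\int_Y\sqrt{\iota_E^2+|A_E|^2}\,dy+|J^\Gamma|(Y)\\
&\le\int_Y\sqrt{\iota_E^2+|A_E|^2}\,dy+\lambda(\Gamma),
\end{aligned}
\]
where $J^\Gamma=q_\#(\one_\Gamma n_y\lambda)$. Since $|n_y|=1$ on $\Gamma$, the second inequality is an equality if and only if (b) holds. In that case $|J^\Gamma|=q_\#(\one_\Gamma\lambda)$.

Let $B$ be the density of the absolutely continuous part of $J^\Gamma$. The first inequality is an equality if and only if
\[
|(\iota_E,A_E+B)|=|(\iota_E,A_E)|+|B|\quad\text{a.e.}
\]
Where $\iota_E>0$, this means $B=0$. Where $\iota_E=0$, we have $v_E\in\{0,\sigma(M)\}$. At almost every such point $\ell_E=0$, so $A_E=0$ by \eqref{slicing}, and $A_E+B=\omega\nabla v_E=0$; thus $B=0$ there in any case. So the first inequality is an equality if and only if $J^\Gamma$ is singular. Given (b), this is condition (a).
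\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} G. Alberti, \emph{Rank one property for derivatives of functions with bounded variation}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{123} (1993), 239--274.

\bibitem{ABP} D. Alexandrova, V. Bogachev, A. Pilipenko, \emph{On the convergence in variation for the images of measures under differentiable mappings}, C. R. Acad. Sci. Paris S\'er. I \textbf{328} (1999), 1055--1060.

\bibitem{AL} F. J. Almgren, E. H. Lieb, \emph{Symmetric decreasing rearrangement is sometimes continuous}, J. Amer. Math. Soc. \textbf{2} (1989), 683--773.

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{Ba} A. Baernstein II, \emph{Symmetrization in Analysis}, Cambridge University Press, 2019.

\bibitem{BCF} M. Barchiesi, F. Cagnetti, N. Fusco, \emph{Stability of the Steiner symmetrization of convex sets}, J. Eur. Math. Soc. \textbf{15} (2013), 1245--1278.

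\bibitem{Bo} C. Borell, \emph{The Brunn--Minkowski inequality in Gauss space}, Invent. Math. \textbf{30} (1975), 207--216.

\bibitem{BS} F. Brock, A. Yu. Solynin, \emph{An approach to symmetrization via polarization}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1759--1796.

\bibitem{BZ} J. E. Brothers, W. P. Ziemer, \emph{Minimal rearrangements of Sobolev functions}, J. Reine Angew. Math. \textbf{384} (1988), 153--179.

\bibitem{Bu} A. Burchard, \emph{Steiner symmetrization is continuous in $W^{1,p}$}, Geom. Funct. Anal. \textbf{7} (1997), 823--860.

\bibitem{CDPS} F. Cagnetti, G. Domazakis, M. Perugini, F. Seuffert, \emph{Rigidity for the P\'olya-Szeg\"o inequality under circular rearrangement}, arXiv preprint, May 2026.

\bibitem{CPS} F. Cagnetti, M. Perugini, D. St\"oger, \emph{Rigidity for perimeter inequality under spherical symmetrisation}, Calc. Var. Partial Differential Equations \textbf{59} (2020), Paper 139.

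\bibitem{Ca} G. M. Capriani, \emph{The Steiner rearrangement in any codimension}, Calc. Var. Partial Differential Equations \textbf{49} (2014), 517--548.

\bibitem{CCF} M. Chleb\'ik, A. Cianchi, N. Fusco, \emph{The perimeter inequality under Steiner symmetrization: cases of equality}, Ann. of Math. \textbf{162} (2005), 525--555.

\bibitem{CF} A. Cianchi, N. Fusco, \emph{Steiner symmetric extremals in P\'olya--Szeg\"o type inequalities}, Adv. Math. \textbf{203} (2006), 673--728.

\bibitem{Co} J.-M. Coron, \emph{The continuity of the rearrangement in $W^{1,p}(\R)$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{11} (1984), 57--85.

\bibitem{Da} Yu. Davydov, \emph{On distance in total variation between image measures}, arXiv:1611.03009.

\bibitem{Eh} A. Ehrhard, \emph{In\'egalit\'es isop\'erim\'etriques et int\'egrales de Dirichlet gaussiennes}, Ann. Sci. \'Ecole Norm. Sup. \textbf{17} (1984), 317--332.

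\bibitem{Fr} R. L. Frank, \emph{Rearrangement methods in the work of Elliott Lieb}, arXiv:2207.05153.

\bibitem{GMS} M. Giaquinta, G. Modica, J. Sou\v{c}ek, \emph{Cartesian Currents in the Calculus of Variations I}, Springer, 1998.

\bibitem{MT} J. Mossino, R. Temam, \emph{Directional derivative of the increasing rearrangement mapping and application to a queer differential equation in plasma physics}, Duke Math. J. \textbf{48} (1981), 475--495.

\bibitem{SW} D. Smets, M. Willem, \emph{Partial symmetry and asymptotic behavior for some elliptic variational problems}, Calc. Var. Partial Differential Equations \textbf{18} (2003), 57--75.

\bibitem{VS} J. Van Schaftingen, \emph{Symmetrization and minimax principles}, Commun. Contemp. Math. \textbf{7} (2005), 463--481.

\bibitem{Zi} W. P. Ziemer, \emph{Weakly Differentiable Functions}, Springer, 1989.

\end{thebibliography}

\end{document}
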